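# Which singularities of the profile function govern the high energy reflection of fermions in a phase transition?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the exact exponential rate at which the reflection of a fermion by a wall decreases with the energy. The result holds for every bounded profile with exponential tails, of any thickness, with or without CP violation. The rate is twice the distance from the real axis to the nearest singularity that is not a *transparent* pole, meaning a pole at which all solutions of the Dirac equation are meromorphic. Analyticity of the profile is deduced from the decay, and nothing is assumed about the type of singularity. We exhibit a wall with infinitely many poles whose reflection decreases faster than any exponential. For real profiles with simple poles we also prove a pole formula to all orders in the product of mass and thickness. Its error bound is uniform down to zero thickness, so it covers both the exponential law of smooth walls and the power law of the step.

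PACS: 03.65.Nk (scattering theory); 03.65.Pm (relativistic wave equations); 11.27.+d (domain walls).

---

If the electroweak transition was of first order, quarks and leptons crossed bubble walls in which their mass rose from zero to a value $m_0$. Their reflection on these walls enters several mechanisms for generating the baryon asymmetry [1,2]. The reflection coefficient $R(E)$ is known exactly for the kink [3,4] and for the step [5]. The actual profile depends on the Higgs potential, however, so results for general walls are needed.

Rodríguez-Quintero, Lozano and Pène [6,7] related $R(E)$ to the poles of a profile $m(z)=m_0F(z/\sigma)$ of thickness $\sigma$. For simple poles $z_j$ of $F$ in the upper half plane, with residues $b_j$, their high energy formula reads

$$R(E)\simeq 2\pi m_0\sigma\sum_j b_j\,e^{2iE\sigma z_j}. \tag{1}$$

Rodríguez-Quintero [8] then showed, for a family of profiles, that the sum (1) tends as $\sigma\to0$ to the leading term of the step result,

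$$R(E)=\frac{m_0}{E+p}\simeq\frac{m_0}{2E},\qquad p=\sqrt{E^2-m_0^2}. \tag{2}$$

Equation (1) is linear in the mass and was derived for $m_0\sigma\ll1$. It has no error bound on the scale of its own exponentials.

More is known in related problems. Complex WKB methods give exponentially small amplitudes when the dominant turning points or singularities have a prescribed form and a suitable Stokes geometry [9–11]. In two-level systems a simple pole is known to contribute the sine of its residue [12]. Horsley, King and Philbin [13] connected reflection with branching of the wave at complex positions, and obtained reflectionless media by removing the branching. In the inverse direction, exponentially small spectral gaps force a periodic potential to be analytic, though not necessarily in the corresponding full strip [14]. Fredholm determinants have also been used to continue solutions of the KdV equation meromorphically [15]. To our knowledge, no necessary and sufficient condition for a given rate of decay of $R$ has been obtained.

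In this note we prove such a condition, result (I) below. We then prove a uniform pole formula, result (II), and apply it to the profiles of ref. [8].

In the rest frame of the wall and in the chiral basis [2], one block of the Dirac equation is

$$\psi'=iQ\psi,\qquad Q(z)=\begin{pmatrix}E&-m(z)\\ m^*(z)&-E\end{pmatrix}. \tag{3}$$

A bar denotes complex conjugation, and $g^*(z)=\overline{g(\bar z)}$. Initially $m$ is only a measurable, possibly complex, function on the real axis, with

$$|m(x)-m_0\theta(x)|\le Ce^{-\kappa|x|},\qquad m_0,\kappa>0. \tag{4}$$

The letter $C$ denotes constants that may change from line to line. For real $|E|>m_0$ we give $p$ the sign of $E$ and define $R$ by

$$\psi\sim e^{ipx}\begin{pmatrix}1\\ m_0/(E+p)\end{pmatrix}\ \ (x\to+\infty),\qquad \psi\sim{\rm const}\begin{pmatrix}e^{iEx}\\ R\,e^{-iEx}\end{pmatrix}\ \ (x\to-\infty). \tag{5}$$

Flux conservation gives $|R|\le1$. The map $\psi\mapsto\sigma_3\bar\psi$ sends $(E,m)$ to $(-E,\bar m)$, so negative energies describe the opposite chirality.

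Let $S_a$ be the strip $|{\rm Im}\,z|<a$. We call a pole of $Q$ *transparent* if, for every complex $E$, all solutions of (3) are meromorphic near it. We call the wall *transparent in $S_a$* if three conditions hold:

- $m$ agrees almost everywhere on the real axis with a function meromorphic in $S_a$;
- this function is bounded for large $|{\rm Re}\,z|$ in each narrower strip;
- every pole of $Q$ in $S_a$ is transparent.

Failure of the second condition counts as a singularity at infinity.

**(I)** *For a wall obeying (4) and $0<a\le\infty$, the following are equivalent:*

*(a) the wall is transparent in $S_a$;*

*(b) $R(E)=O(e^{-2y|E|})$ as $E\to\pm\infty$, for every $y<a$;*

*(c) $\int_{|E|>m_0}|R(E)|\,e^{2y|E|}\,dE<\infty$ for every $y<a$.*

*Hence, if $a_*$ is the supremum of the $a$ for which (a) holds, with $a_*=0$ if there is none,*

$$\limsup_{|E|\to\infty}\frac{\log|R(E)|}{|E|}=-2a_*. \tag{6}$$

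Clearly (b) implies (c). **To obtain (b) from (a)** we shift the contour. Take $0<y<a$ such that the lines ${\rm Im}\,z=\pm y$ contain no pole; this excludes only a discrete set of values. Apply the two-constants theorem in rectangles of fixed size with one side on the real axis. Together with (4) and Cauchy's estimates, it shows that $m-m_0\theta({\rm Re}\,z)$ and $m'$ decrease exponentially at both ends of the strip $|{\rm Im}\,z|\le y$.

By transparency, $\psi$ is single valued in the strip. The propagator from $x$ to $x+iy$ tends to that of a constant mass as $x\to\pm\infty$. Therefore (5) also holds with $x+iy$ in place of $x$, and with the same $R$. On this line, for large $E$, put $P=(E^2-mm^*)^{1/2}$ and

$$\psi=Te^{i\Phi\sigma_3}c,\qquad T=\begin{pmatrix}1&\frac{m}{E+P}\\ \frac{m^*}{E+P}&1\end{pmatrix},\qquad \Phi=Ex+\int_{-\infty}^x(P-E)\,dx'. \tag{7}$$

Since $QT=PT\sigma_3$, we have $c'=-e^{-i\Phi\sigma_3}T^{-1}T'e^{i\Phi\sigma_3}c$. The function $P$ approaches real limits exponentially, so ${\rm Im}\,\Phi=O(1/E)$ uniformly. Also $\int\|T^{-1}T'\|\,dx=O(1/E)$. As $c(+\infty)$ is proportional to $(1,0)$, Gronwall's inequality gives $c_2(-\infty)/c_1(-\infty)=O(1/E)$. This ratio equals $Re^{2Ey}$. The line ${\rm Im}\,z=-y$ deals with $E\to-\infty$ in the same way, and (b) follows.

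**To obtain (a) from (c)** we must construct the continuation of $m$. We first show that the response of the wall to the right of any point $\xi$ is analytic in $S_a$. We then recover the wall from this response.

By (4), the usual Volterra iteration gives two solutions, analytic for ${\rm Im}\,E>0$ and continuous for ${\rm Im}\,E\ge0$. One is $\psi$, fixed by the first condition in (5) with ${\rm Im}\,p\ge0$. The other is $\varphi\sim(0,e^{-iEx})$ at $-\infty$. Every solution satisfies

$$\big(|\psi_1|^2-|\psi_2|^2\big)'=-2\,{\rm Im}\,E\,\big(|\psi_1|^2+|\psi_2|^2\big).$$

Hence $s=\psi_2/\psi_1$ and $r=\varphi_1/\varphi_2$ are analytic in the upper half plane, continuous up to its boundary, and bounded by 1.

For real $E$ the vector $(\bar\varphi_2,\bar\varphi_1)$ is also a solution, and for $|E|>m_0$ we have $\psi\propto(\bar\varphi_2,\bar\varphi_1)+R\varphi$. This gives $\bar\varphi_2(s-\bar r)=R\varphi_2(1-sr)$. Thus $J(\xi,E)=s(\xi,E)-\overline{r(\xi,E)}$ obeys, at every real point $\xi$,

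$$|J|\le2|R(E)|\quad(|E|>m_0),\qquad |J|\le2\quad(|E|\le m_0). \tag{8}$$

By (c), the function

$$A_\xi(t)=\frac1\pi\int_{-\infty}^{\infty}J(\xi,k)\,e^{-2ikt}\,dk \tag{9}$$

is analytic in $S_a$. It is bounded in each narrower strip, *uniformly in $\xi$*.

For ${\rm Im}\,E>0$, the Riccati equation $s'=i\bar m-2iEs+ims^2$ integrates to

$$s(\xi,E)=-i\int_0^\infty e^{2iEt}\,(\bar m+ms^2)(\xi+t)\,dt, \tag{10}$$

so that $|s|\le\|m\|_\infty/{\rm Im}\,E$. The function $\bar r$ has a bounded analytic extension to the lower half plane. Cauchy's formula therefore gives, for $\lambda>0$,

$$s(\xi,E)-s(\xi,i\lambda)=\frac1{2\pi i}\int J(\xi,k)\Big[\frac1{k-E}-\frac1{k-i\lambda}\Big]dk .$$

Letting $\lambda\to\infty$ we find

$$s(\xi,E)=\int_0^\infty A_\xi(t)\,e^{2iEt}\,dt. \tag{11}$$

Comparing (10) and (11) as $E\to i\infty$ gives $\bar m(\xi)=iA_\xi(0)$ at every Lebesgue point of $m$. The right side is continuous in $\xi$ by dominated convergence, so we may take $m$ continuous.

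We next derive a Marchenko equation on a finite interval, of the kind used by Kay [16]. Let $\chi$ and $\chi^\sharp$ be the solutions equal to $(0,1)$ and $(1,0)$ at $\xi$. For $x>0$,

$$\begin{aligned}\chi(\xi+x)&=e^{-iEx}\Big[\binom01+\int_0^x\binom{K_1(x,t)}{K_2(x,t)}e^{2iEt}dt\Big],\\ \chi^\sharp(\xi+x)&=e^{iEx}\Big[\binom10+\int_0^x\binom{\bar K_2(x,t)}{\bar K_1(x,t)}e^{-2iEt}dt\Big].\end{aligned} \tag{12}$$

Indeed, substitution in the integral form of (3) gives the Volterra system

$$\begin{aligned}K_1(x,t)&=-im(\xi+x-t)-i\int_0^t m(\xi+x-t')K_2(x-t',t-t')\,dt',\\ K_2(x,t)&=i\int_t^x\bar m(\xi+x')K_1(x',t)\,dx',\end{aligned} \tag{13}$$

whose iteration converges to a continuous solution. In particular,

$$K_1(x,0)=-im(\xi+x),\qquad K_2(x,0)=\int_0^x|m(\xi+x')|^2dx'. \tag{14}$$

The combination $\chi^\sharp+s(\xi,E)\chi$ equals $\psi/\psi_1(\xi)$. Since $\psi_1'=i(E-ms)\psi_1$,

$$e^{-iEx}\big[\chi^\sharp+s(\xi,E)\chi\big](\xi+x)=\exp\Big(-i\int_\xi^{\xi+x}ms\,dx'\Big)\binom{1}{s(\xi+x,E)} ,$$

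and this is bounded for ${\rm Im}\,E>0$. By (11) and (12), the left side has the form $\binom10+\int_{-x}^\infty G(t)e^{2iEt}dt$ with $G$ bounded. The entire function $\int_{-x}^0G(t)e^{2iEt}dt$ is then bounded for ${\rm Im}\,E\ge1$, and it is obviously bounded for ${\rm Im}\,E\le1$. It vanishes by Liouville's theorem and the Riemann–Lebesgue lemma. So $G(-t)=0$ for $0<t<x$.

Set $L=\bar K_1$ and $(Hg)(t)=\int_0^{x-t}A_\xi(x-t-t')g(t')dt'$, and let $\tilde H$ be the same operator with $A_\xi^*$ in place of $A_\xi$. The two components of $G(-t)=0$ are $\bar K_2+HK_1=0$ and $L+A_\xi(x-t)+HK_2=0$. Equivalently,

$$K_2=-\tilde HL,\qquad (1-H\tilde H)L=-A_\xi(x-\cdot). \tag{15}$$

These equations make sense for complex $x$. After the rescaling $t=x\tau$, $H$ is the value at $z=x$ of

$$(H_zg)(\tau)=z\int_0^{1-\tau}A_\xi\big(z(1-\tau-\tau')\big)\,g(\tau')\,d\tau'. \tag{16}$$

The operators $H_z$ and $\tilde H_z$ are analytic in $z\in S_a$, both as Hilbert–Schmidt operators on $L^2(0,1)$ and as operators from $L^2(0,1)$ to $C[0,1]$. The determinant $D(z)=\det(1-H_z\tilde H_z)$ is analytic, with $D(0)=1$. By the analytic Fredholm theorem, the rescaled equations (15) define $L$ and $K_2$ as meromorphic functions of $z\in S_a$ with values in $C[0,1]$.

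For $z>0$ outside the discrete zero set of $D$, these functions are the kernels in (12). By (14), the formula

$$m^*(\xi+z)=-iL(z,0) \tag{17}$$

therefore continues the wall meromorphically from $(\xi,\infty)$ to $S_a$. By the identity theorem the continuation does not depend on $\xi$, so it agrees with $m$ on the whole real axis. Moreover, the rescaled formulas (12) continue two independent solutions meromorphically to $S_a$, for every $E$. All poles are thus transparent.

It remains to bound $m$ at the ends of the strip. Fix ${\rm Im}\,E>0$. As $\xi\to-\infty$, $s(\xi,E)\to0$ by (10). As $\xi\to+\infty$, $s(\xi,E)\to m_0/(E+p)$. The uniform bound on (9), Montel's theorem and uniqueness of the Laplace transform (11) show that $A_\xi$ converges locally uniformly in $S_a$. The limits are $0$ and a function $A_+$ that satisfies (11) for the constant mass $m_0$.

For the first limit, $D=1$. For the second, equations (12)–(15) apply with $m\equiv m_0$, and we compute $D$ as in Dyson's formula [17]. Put $\alpha_x(t)=A_+(x-t)\theta(x-t)$. On $L^2(0,\infty)$ one has $H\tilde H=\int_0^x|\alpha_{x'}\rangle\langle\alpha_{x'}|\,dx'$. Hence, for small $x>0$,

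$$(\log D)'=-\langle\alpha_x,(1-H\tilde H)^{-1}\alpha_x\rangle=(\tilde HL)(0)=-K_2(x,0)=-m_0^2x. \tag{18}$$

So $D(z)=e^{-m_0^2z^2/2}$, which has no zeros. Both limiting operators are therefore invertible throughout $S_a$.

For any $y<a$ it follows that $(1-H_z\tilde H_z)^{-1}$ is uniformly bounded on the segment $[-iy,iy]$ when $|\xi|$ is large. By (15) and (17), $m$ is then uniformly bounded on $[\xi-iy,\xi+iy]$. This completes the proof of (I).

**From now on the mass is real** on the real axis. Transparency can then be read from the Laurent series. The components $u=\psi_1+i\psi_2$ and $v=\psi_1-i\psi_2$ satisfy

$$u'=-mu+iEv,\qquad v'=mv+iEu,\qquad -u''+(m^2-m')u=E^2u. \tag{19}$$

At $E=0$ we have $m=v'/v$. A transparent pole must therefore be simple, with an integer residue $q$. Write $m=q/w+\sum_{k\ge0}d_kw^k$, where $w$ is the displacement from the pole. Exchanging $u$ and $v$ if necessary, we take $q>0$.

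We use the criterion of Duistermaat and Grünbaum [18]. At a pole of $V$, all solutions of $-u''+Vu=E^2u$ are meromorphic for all $E$ if and only if $V=l(l+1)/w^2+\sum_{k\ge0}V_kw^k$, with $l$ a positive integer and $V_1=V_3=\dots=V_{2l-1}=0$. The second order equation in (19) is equivalent to the system for $E\ne0$, and its monodromy at $E=0$ follows by continuity.

Here $l=q$. If $d_{2k}$ is the first nonzero even coefficient, the odd part of $m^2-m'$ is $2(q-k)d_{2k}w^{2k-1}+O(w^{2k+1})$. Thus the pole is transparent exactly when (compare [19])

$$q\in\mathbb Z\setminus\{0\},\qquad d_0=d_2=\dots=d_{2|q|-2}=0. \tag{20}$$

Two consequences follow. First, let $m=m_0F(z/\sigma)$, and let $y_F$ be the supremum of the half-widths of strips in which $F$ is analytic and bounded. If $a_*>\sigma y_F$, then $F$ has a pole at height $y_F$, since otherwise the strip could be widened. By (20) this pole is simple, and $m_0\sigma$ times its residue is an integer. Hence $a_*=\sigma y_F$ for all $m_0\sigma$ outside at most one arithmetic progression. With that exception the nearest singularity fixes the exponent exactly, whether it is a pole of any order, a branch point, an essential singularity or a natural boundary.

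Second, the exception does occur. Consider

$$m(z)=1+\tanh z-h(z), \tag{21}$$

with $h$ entire, real on the real axis and exponentially decreasing in every horizontal strip. The poles $\omega_k=i\pi(k+\frac12)$ have residue 1 for every $h$, so their sum (1) always decreases as $e^{-\pi E}$. By (20), however, $\omega_k$ is transparent precisely when $h(\omega_k)=1$. Take

$$h_1=e^{-z^2-\pi^2/4},\qquad h_2=\sum_{k\in\mathbb Z}e^{\omega_k^2-z^2}\,\frac{\sinh(z-\omega_k)}{z-\omega_k}. \tag{22}$$

Both are admissible, because $\sum_ke^{\omega_k^2}<\infty$ and $|\sinh w/w|\le\cosh({\rm Re}\,w)$. For $h_1$ only the poles $\pm i\pi/2$ are transparent, so the limit (6) is $-3\pi$ instead of $-\pi$. For $h_2$ all the poles are transparent, and $R$ decreases faster than any exponential.

**We now turn to the prefactor and the thin wall limit.** Let $F$ be real on the real axis, with $F-\theta$ exponentially decreasing. Suppose that $F$ is meromorphic in some $S_a$ and bounded there for large $|{\rm Re}\,z|$. Suppose also that its poles in the upper half of $S_a$ are simple and lie at $z_j=x_j+iy_0$, $j=1,\dots,N$, with residues $b_j$. Put $\mu=m_0\sigma$, $\varepsilon=E\sigma$ and

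$$B(\varepsilon)=\frac1{2\varepsilon}\int_{-\infty}^\infty F'(x)e^{2i\varepsilon x}dx,\qquad \Delta=\mu^3e^{-2\varepsilon y_0}\Big[\frac1{\varepsilon^3}+\frac{\log(2+\varepsilon)}{\varepsilon}\Big]. \tag{23}$$

**(II)** *For every $\mu_0>0$ there is a constant $C$, depending only on $F$ and $\mu_0$, such that for $0<\mu\le\mu_0$ and $E\ge Cm_0$,*

$$\Big|R-\mu B(\varepsilon)-2\sum_{j=1}^N\big[\sin(\pi\mu b_j)-\pi\mu b_j\big]e^{2i\varepsilon z_j}\Big|\le C\Delta. \tag{24}$$

To prove this we measure lengths in units of $\sigma$, so that the mass is $\mu F$ and the energy is $\varepsilon$. As before, after reducing $\kappa$, $F-\theta$ and $F'$ are $O(e^{-\kappa|x|})$ at the ends of the strip $|{\rm Im}\,z|\le y_0$, where $x={\rm Re}\,z$. Wherever $|\mu F|\le\varepsilon/2$, define

$$P=(\varepsilon^2-\mu^2F^2)^{1/2},\qquad \tanh2\gamma=\frac{\mu F}{\varepsilon},\qquad \Phi=\varepsilon z+\int_{-\infty}^z(P-\varepsilon)\,dz'.$$

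The substitution $\psi=e^{\gamma\sigma_1}e^{i\Phi\sigma_3}c$ gives

$$c'=-\gamma'\begin{pmatrix}0&e^{-2i\Phi}\\ e^{2i\Phi}&0\end{pmatrix}c,\qquad \gamma'=\frac{\varepsilon\mu F'}{2P^2}, \tag{25}$$

and $R=c_2(-\infty)/c_1(-\infty)$ for the solution with $c(+\infty)=(1,0)$.

We use this to define $R$ for complex $\mu$ as well. Since $|P-\varepsilon|\le|\mu F|^2/\varepsilon$, the coefficient in (25) is integrable when $|\mu|^2/\varepsilon$ is small. Its Dyson series shows that $c$ is analytic in $\mu$, with $c_1$ even and $c_2$ odd. So $R$ is odd in $\mu$, with linear term $\mu B(\varepsilon)$.

Suppose first that $|\mu|\le2\mu_0$ and $\varepsilon\ge\varepsilon_0$, with $\varepsilon_0$ large. We compare the wall with the pure poles $m_j=\beta_j/w$, where $\beta_j=\mu b_j$ and $w=z-z_j$. A subscript $j$ marks the quantities built from $m_j$. Choose a constant $\Lambda$ such that $|\mu F|$ and all $|m_j|$ are at most $\varepsilon/2$ for $0\le{\rm Im}\,z\le y_0-\Lambda/\varepsilon$. We may then solve (25) on the upper edge $\ell$ of this strip. After multiplying $c_2$ by $e^{2\varepsilon y_0}$, the off-diagonal coefficients become

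$$g_\pm=-\gamma'e^{\pm2i(\Phi-i\varepsilon y_0)}.$$

We compute $\Phi$ by integrating along the real axis and then vertically. On $\ell$ this gives $|\Phi-\varepsilon z|\le C+C|x|/\varepsilon$ and $|\Phi_j-\varepsilon z|\le C$. Fix disjoint segments $\ell_j=\{z\in\ell:|x-x_j|\le\delta\}$, with $\delta$ independent of $\varepsilon$. Outside their union, $|g_\pm|\le C\varepsilon^{-1}e^{-\kappa|x|/2}$. Also $|g_{j\pm}|\le C/(\varepsilon|w|^2)$, whose integral is $O(1)$ over $\ell$ and $O(1/\varepsilon)$ over $\ell\setminus\ell_j$.

On $\ell_j$ and vertically below it, $\mu F-m_j$ and its derivative are bounded, so $|P-P_j|\le C/(\varepsilon|w|)$. It follows that on $\ell_j$

$$|\gamma'-\gamma_j'|\le\frac C\varepsilon+\frac C{\varepsilon^3|w|^3},\qquad |\Phi-\Phi_j|\le C\,\frac{\log\varepsilon}\varepsilon . \tag{26}$$

Since $\int_\ell|w|^{-3}dx=O(\varepsilon^2)$, we get $\int_{\ell_j}|g_\pm-g_{j\pm}|\,dx=O(\varepsilon^{-1}\log\varepsilon)$. All the coefficients have bounded $L^1$ norms. By Gronwall's inequality, the propagator from $+\infty$ to $-\infty$ equals the ordered product of the $N$ pure pole propagators, up to $O(\varepsilon^{-1}\log\varepsilon)$.

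For a pure pole, (19) is solved by Hankel functions, $u=\sqrt w\,H^{(1,2)}_\nu(\varepsilon w)$ with $\nu=\beta_j+\frac12$. Along $\ell$ the argument of $w$ goes from $0$ to $-\pi$. The continuation formulas [20] are

$$\begin{aligned}H^{(1)}_\nu(\rho e^{-i\pi})&=2\cos(\pi\nu)H^{(1)}_\nu(\rho)+e^{-i\pi\nu}H^{(2)}_\nu(\rho),\\ H^{(2)}_\nu(\rho e^{-i\pi})&=-e^{i\pi\nu}H^{(1)}_\nu(\rho).\end{aligned} \tag{27}$$

Use $H_\nu^{(1,2)}(\rho)\sim(2/\pi\rho)^{1/2}e^{\pm i(\rho-\pi\nu/2-\pi/4)}$. The solution with $u\sim e^{i\varepsilon w}$ at $+\infty$ becomes $e^{i\varepsilon w}+2i\sin(\pi\beta_j)e^{-i\varepsilon w}$ at $-\infty$. The solution with $u\sim e^{-i\varepsilon w}$ keeps its form.

Closing the contour in the lower half plane gives $\int_\ell(P_j-\varepsilon)dz=0$, so $\Phi_j-\varepsilon z$ vanishes at both ends. The pure pole propagator is therefore

$$\begin{pmatrix}1&0\\ 2\sin(\pi\beta_j)\,e^{2i\varepsilon x_j}&1\end{pmatrix}. \tag{28}$$

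Multiplying these matrices, we obtain $c_1(-\infty)=1+O(\varepsilon^{-1}\log\varepsilon)$ and

$$W(\mu)\equiv R-2\sum_j\sin(\pi\mu b_j)\,e^{2i\varepsilon z_j}=O\Big(e^{-2\varepsilon y_0}\,\frac{\log\varepsilon}\varepsilon\Big), \tag{29}$$

uniformly for $|\mu|\le2\mu_0$. The function $W$ is odd and analytic in this disc. By Cauchy's estimates, $W(\mu)-\mu W'(0)$ obeys the bound (29) with an extra factor $\mu^3$ for $0<\mu\le\mu_0$. Since $W'(0)=B-2\pi\sum_jb_je^{2i\varepsilon z_j}$, this is (24).

Suppose now that $\varepsilon\le\varepsilon_0$. We stay on the real axis and take $|\mu|\le2\eta\varepsilon$. Then $|\gamma'|\le C\eta e^{-\kappa|x|}$ and $|{\rm Im}\,\Phi|\le C\eta^2\varepsilon_0(1+|x|)$. For a small fixed $\eta$, the coefficient in (25) has $L^1$ norm below $1/4$, so $R$ is analytic and bounded by 1 in this disc. Cauchy's estimates give $|R-\mu B|\le C(\mu/\varepsilon)^3$ for $\mu\le\eta\varepsilon$, that is, for $E\ge m_0/\eta$. The sum in (24) is $O(\mu^3)$, and $e^{-2\varepsilon y_0}$ is bounded below. This completes the proof of (II).

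**We apply (II) to the profiles of ref. [8]**,

$$F(z)=\frac1{1+e^{-z^n}},\qquad n=1,3,5,\dots \tag{30}$$

Their poles $\zeta$ solve $\zeta^n=i\pi(2k+1)$, $k\in\mathbb Z$, and have residues $b_\zeta=1/(n\zeta^{n-1})$. The lowest ones in the upper half plane are $\zeta_0=x_0+iy_0=\pi^{1/n}e^{i\pi/2n}$ and $-\bar\zeta_0$, which coincide for $n=1$.

On the upper semicircles $|z|^n=2\pi k$ we have

$$|F'(z)e^{2i\varepsilon z}|\le C|z|^{n-1}\exp\big(-|{\rm Re}\,z^n|-2\varepsilon\,{\rm Im}\,z\big),$$

which decreases exponentially with $|z|$. The residue theorem gives $B=2\pi\sum_{{\rm Im}\,\zeta>0}b_\zeta e^{2i\varepsilon\zeta}$. Thus $\mu B$ is exactly the sum (1).

The sum in (24) can be extended to all the poles. If $y_1>y_0$ is the height of the next ones, the added terms are bounded by

$$C\mu^3\sum_{{\rm Im}\,\zeta\ge y_1}|b_\zeta|^3e^{-2\varepsilon\,{\rm Im}\,\zeta}\le C\mu^3(1+\varepsilon^{-1})\,e^{-2\varepsilon y_1}\le C\Delta .$$

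Here the series is geometric for $n=1$, and $\sum|b_\zeta|^3$ converges for $n\ge3$. We conclude that

$$R(E)=2\sum_{{\rm Im}\,\zeta>0}\sin(\pi m_0\sigma b_\zeta)\,e^{2iE\sigma\zeta}+O(\Delta) \tag{31}$$

for all $0<m_0\sigma\le\mu_0$ and $E\ge Cm_0$. Relative to the scale $\mu(1+\varepsilon^{-1})e^{-2\varepsilon y_0}$ of the pole sum, the error is at most

$$C\Big[\Big(\frac{m_0}E\Big)^2+\mu_0\,\frac{m_0}E\,\log\Big(2+\frac{\mu_0E}{m_0}\Big)\Big].$$

This tends to zero at high energy, uniformly in the thickness.

At fixed $\sigma$ and large $E$, the lowest poles in (31) give

$$R(E)=2(2-\delta_{n,1})\,e^{-2\varepsilon y_0}\Big\{{\rm Re}\Big[e^{2i\varepsilon x_0}\sin\Big(\frac{\mu\,\pi^{1/n}}{n}\,e^{i\pi(1-n)/2n}\Big)\Big]+O\Big(\frac{\mu\log\varepsilon}\varepsilon\Big)\Big\}. \tag{32}$$

The exponential law of ref. [8] results from replacing the sine by its argument. At fixed thickness that replacement changes the leading term, however large the energy.

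At fixed $E$ and $\sigma\to0$, the sum in (31) differs from $\mu B$ by $O(\mu^3/\varepsilon)$, which vanishes. Also $\mu B\to m_0/2E$, since $\int F'dx=1$. This recovers the thin wall limit of ref. [8], now with a proved error $O(m_0^3/E^3)$ for the true reflection coefficient. In fact $\Phi\to0$ in (25), so by dominated convergence $R\to\tanh\gamma(+\infty)=m_0/(E+p)$, the exact value (2).

The kink, $n=1$, provides a check. There the sum in (31) equals $\sin(\pi\mu)/\sinh(2\pi\varepsilon)$, while the exact result [3,4] can be written as

$$|R|^2=\frac{\sin^2\pi\mu+\sinh^2\pi(\varepsilon-\sigma p)}{\sin^2\pi\mu+\sinh^2\pi(\varepsilon+\sigma p)}. \tag{33}$$

The two agree at leading order. For non-integer $\mu$ and large $\varepsilon$, the relative correction to $|R|$ is $\pi\mu^2/2\varepsilon$. For $\sigma\to0$, the first correction is $m_0^3/8E^3$. Both terms of $\Delta$ are therefore needed, and at most the logarithm could be removed.

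In summary, the singularities of the profile determine the exponential rate of high energy reflection for every wall obeying (4), once the transparent poles are discarded. Equation (6) involves an upper limit because singularities at the same height can interfere, as in (32). For a CP-violating wall it refers to the more strongly reflected chirality. We have obtained the prefactor only for real walls whose nearest singularities are simple poles. For these, the single formula (24) holds from the step up to any fixed value of $m_0\sigma$.
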